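\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Nil}{\mathsf{N}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
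\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{The degree of subgroup growth of abelian-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-4em}

\begin{abstract}
  \small
  We determine the degree of every finitely generated abelian-by-cyclic group of
  polynomial subgroup growth. It is a rational number which depends only on the
  sizes of the Jordan blocks of the acting automorphism. If the eigenvalues
  generate an abelian number field, then we also determine the abscissa of
  convergence of the subgroup zeta function. As an application, a virtually
  polycyclic group whose abscissa is less than $3$ is virtually nilpotent, and
  the constant $3$ is optimal.
\end{abstract}

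\section{Introduction}

\paragraph{Two measures of subgroup growth.}
For a finitely generated group $G$, let $a_N(G)$ be the number of its subgroups
of index $N$ and put $s_x(G)=\sum_{N\le x}a_N(G)$. The group has
\textbf{polynomial subgroup growth} if $a_N(G)$ is bounded by a power of $N$.

\begin{thm}[\cite{LMS93}]
  A finitely generated residually finite group has polynomial subgroup growth if
  and only if it is virtually soluble of finite rank.
\end{thm}

Two exponents are attached to such a group, namely
\[
  \deg(G)=\limsup_{N\to\infty}\frac{\log a_N(G)}{\log N}
  \qquad\text{and}\qquad
  \alpha(G)=\limsup_{x\to\infty}\frac{\log s_x(G)}{\log x}.
\]
Following Shalev \cite{Sha99}, we call the first the \textbf{degree} of $G$. For
infinite $G$, the second is the abscissa of convergence of
$\zeta_G(s)=\sum_N a_N(G)N^{-s}$. It is a long-standing problem to express these
numbers in terms of the structure of $G$ and, in particular, to decide whether
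they are rational; see \cite{GSS88,Sha99,LS03}. We solve this problem for the
degree of all abelian-by-cyclic groups, and for the abscissa of those with an
abelian splitting field.

\paragraph{Related work: nilpotent and metabelian groups.}
Du~Sautoy and Grunewald \cite{dSG00} proved that $\alpha(G)$ is rational if $G$
is nilpotent, and Sulca \cite{Sul16} extended this to virtually nilpotent groups.
These proofs depend on Euler products, which other groups usually lack, and they
describe $\alpha(G)$ through a resolution of singularities. Explicit values are
known for various small nilpotent groups \cite{dSW08} and for some families, such
as the semidirect products of class $2$ studied by Voll \cite{Vol06}.

Shalev \cite{Sha99} computed $\deg(G)$ for virtually abelian groups and for
certain metabelian groups. Density theorems of Chebotarev type play an essential
part in his work, as they do in our lower bounds. Gelman \cite{Gel05} counted the
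subgroups of the soluble Baumslag--Solitar groups, among others. To our
knowledge, $\alpha(G)$ has not been determined for any group $\ZZ^2\rtimes\ZZ$
with hyperbolic action.

\paragraph{Related work: invariant lattices.}
Subgroups of $\ZZ^n\rtimes_A\ZZ$ are built from sublattices of $\ZZ^n$ which are
invariant under some power $A^m$. For a single matrix, Rossmann \cite{Ros17}
found all but finitely many Euler factors of the zeta function of its invariant
sublattices, as well as its abscissa of convergence. The omitted primes depend on
the matrix. As $m$ varies, they turn out to govern the subgroup growth. We
therefore need estimates which hold at all primes and are uniform in $m$.

\paragraph{Abelian-by-cyclic groups and Jordan blocks.}
In this article, $G$ is \textbf{abelian-by-cyclic} if it has an abelian normal
subgroup $M$ with $G/M\cong\ZZ$. (A finite cyclic quotient would make $G$
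virtually abelian.) Suppose that $G$ is finitely generated and has polynomial
subgroup growth. Then $n=\dim_\QQ(M\otimes\QQ)$ is finite
(Lemma~\ref{lem:torsion}). If $n=0$, then $a_N(G)$ is bounded, so we always assume
that $n\ge1$. A generator of $G/M$ acts on $M\otimes\QQ$ as a matrix
$A\in\GL_n(\QQ)$. We write
\begin{itemize}
\item $K$ for the splitting field of the characteristic polynomial of $A$,
\item $r$ for the total number of Jordan blocks of $A$ over $K$, for all
  eigenvalues together,
\item $\ell$ for the size of the smallest of these blocks.
\end{itemize}

\paragraph{Main results.}
In the first two theorems, $G$ is as in the preceding paragraph.

\begin{thmabc}
  \label{Thm:deg}
  We have
  \begin{equation}
    \label{eq:deg}
    \deg(G)=\max\Bigl(r+1-\frac1\ell,\ \max_{1\le j\le n}\frac{j(n+1-j)}{j+1}\Bigr).
  \end{equation}
  In particular, $\deg(G)$ is rational. Moreover,
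  $a_N(G)\le C\tau(N)^C N^{\deg(G)}$ for some constant $C$, where $\tau$ is the
  divisor function.
\end{thmabc}

Thus the eigenvalues of $A$ play no role: $G$ has the same degree as a nilpotent
group $\ZZ^n\rtimes\ZZ$ with the same block sizes. For semisimple $A$, the formula
reads $\deg(G)=n$. The upper bound is then trivial, and we claim no novelty for
this special case.

\begin{thmabc}
  \label{Thm:alpha}
  Let
  \[
    \alpha_0=\max\Bigl(r+1,\ \max_{1\le j\le n}\frac{j(n+1-j)+1}{j+1}\Bigr).
  \]
  \begin{enumerate}
  \item We always have $\alpha(G)\le\alpha_0$.
  \item If $K/\QQ$ is abelian, then $s_x(G)=x^{\alpha_0+o(1)}$, whence
    $\alpha(G)=\alpha_0$.
  \end{enumerate}
\end{thmabc}

The hypothesis in (ii) always holds for $n\le2$. In particular, the fundamental
group of a $3$-dimensional torus bundle with Anosov monodromy has $x^{3+o(1)}$
subgroups of index at most $x$. These groups are extremal in the following sense.

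\begin{thmabc}
  \label{Thm:gap}
  Every virtually polycyclic group $G$ with $\alpha(G)<3$ is virtually nilpotent.
  The constant $3$ cannot be increased.
\end{thmabc}

\paragraph{Analytic input and remaining cases.}
The proofs of Theorems~\ref{Thm:deg} and \ref{Thm:alpha}(i) quote only classical
results. For Theorems~\ref{Thm:alpha}(ii) and \ref{Thm:gap}, we need many primes
$p$ which split completely in $K$ and for which $p-1$ has only small prime
factors. For $K=\QQ$, this conjecture of Erd\H{o}s was settled in the recent
preprints \cite{OAI26a,OAI26b}. We deduce the case of an abelian field from a
bilinear estimate in \cite{OAI26b}, which we state as Theorem~\ref{thm:typeII}.

We do not prove that $\alpha(G)=\alpha_0$ for non-abelian $K$;
Remark~\ref{rem:nonabelian} identifies the missing statement about primes. The
rationality problem for arbitrary groups of polynomial subgroup growth also
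remains open.

\paragraph{Overview.}
In \S\ref{s:lattices}, we replace the powers of $A$, at each prime $p$, by the
multiples $p^eB$ of one endomorphism $B$. In \S\ref{s:scalar}, we bound the effect
of the scalar $p^e$ independently of $B$. Lattices invariant under $B$ itself are
counted in \S\ref{s:single}. The primes required for the lower bounds are
constructed in \S\ref{s:primes}. Theorems~\ref{Thm:deg}--\ref{Thm:alpha} are
proved in \S\ref{s:proofs}, and \S\ref{s:app} contains examples and the proof of
Theorem~\ref{Thm:gap}.

\subsection*{\textit{Notation}}

``Almost all'' means ``all but finitely many''. A \textbf{$\ZZ_p$-lattice} is a
free $\ZZ_p$-module of finite rank. If $B$ is an endomorphism of such a lattice,
then $b_k(B)$ is the number of $B$-invariant sublattices of index $p^k$.

For a finite abelian $p$-group $Q$, let
$\kappa_i(Q)=\dim_{\FF_p}(p^{i-1}Q/p^iQ)$; the rank of $Q$ is $\kappa_1(Q)$. There
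are at most $(k+1)^n$ isomorphism classes of such groups of order $p^k$ and rank
at most $n$. By \cite[Ch.~II, \S1]{Mac95},
\begin{equation}
  \label{eq:hom}
  \abs{\Hom(Q,Q')}=p^{\sum_i\kappa_i(Q)\kappa_i(Q')},\qquad
  \abs{\Aut(Q)}\ge2^{-\kappa_1(Q)}\abs{\End(Q)}.
\end{equation}

\section{Reduction to invariant lattices}
\label{s:lattices}

Write $G=M\rtimes\langle t\rangle$. Since $G$ is finitely generated, $M$ is a
finitely generated $\ZZ[t^{\pm1}]$-module. Let $c_M(m,D)$ be the number of
$t^m$-invariant subgroups of index $D$ in $M$.

A subgroup of finite index in $G$ has the form $U\langle vt^m\rangle$. Here,
$m\ge1$, the subgroup $U\le M$ is $t^m$-invariant of finite index, and $v$ is an
arbitrary element of $M$, determined modulo $U$. Hence
\begin{equation}
  \label{eq:count}
  a_N(G)=\sum_{mD=N}D\cdot c_M(m,D).
\end{equation}

\begin{lemma}
  \label{lem:torsion}
  If $G$ has polynomial subgroup growth, then $n<\infty$ and the torsion subgroup
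  $T$ of $M$ is finite. There is a constant $C$ with
  \[
    a_N(G/T)\le a_N(G)\le C\sum_{d\mid\gcd(N,\abs T)}a_{N/d}(G/T).
  \]
\end{lemma}
\begin{proof}
  If some $M/pM$ is infinite, then it has a free summand over $\FF_p[t^{\pm1}]$.
  In that case, $M\langle t^m\rangle$ maps onto $\FF_p^m$ and
  $a_{pm}(G)\ge p^{m-1}$ for all $m$. Thus every $M/pM$ is finite. If $n$ were
  infinite, then $M$ would map onto a non-zero ideal $\mathfrak a$ of
  $\ZZ[t^{\pm1}]$, but $\mathfrak a/p\mathfrak a$ is infinite. The module $T$ is
  finitely generated, so it has finite exponent. As each $T/pT$ embeds into
  $M/pM$, it is finite.

  The subgroups $U$ with given $U\cap T$ and $U+T$ correspond to the complements of
  $T/(U\cap T)$ in $(U+T)/(U\cap T)$. There are at most $\abs T^n$ of these. The
  inequalities now follow from \eqref{eq:count}.
\end{proof}

We may therefore assume from now on that $M\subset\QQ^n$. Let
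$M_p=\varprojlim M/p^kM$. This is a $\ZZ_p$-lattice and an $A$-equivariant quotient
of $M\otimes\ZZ_p$. It has rank at most $n$, and $M_p=\ZZ_p^n$ for almost all $p$.
The primary decomposition of finite abelian groups gives
\begin{equation}
  \label{eq:euler}
  c_M(m,D)=\prod_{p\mid D}b_{v_p(D)}\bigl(A^m|_{M_p}\bigr).
\end{equation}

As in \cite[\S\S2--3]{Ros17}, we fix a normal form over a number field and use it
integrally at almost all primes. Let $A=A_sA_u$ be the multiplicative Jordan
decomposition and let $\Nil=\log A_u$. Let
$\lambda_1\ge\dotsb\ge\lambda_r=\ell$ be the block sizes. Choose
$e_1,\dotsc,e_r\in K^n$ with $A_se_i=\xi_ie_i$ and $\Nil^{\lambda_i}e_i=0$ such that
\begin{equation}
  \label{eq:basis}
  \bigl(\Nil^je_i: 1\le i\le r,\ 0\le j<\lambda_i\bigr)
\end{equation}
is a basis of $K^n$. For each $p$, let $K_p$ be a completion of $K$ above $p$, with
valuation ring $\fO_p$. For almost all $p$, the field $K_p$ is unramified and
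\eqref{eq:basis} is an $\fO_p$-basis of $M_p\otimes\fO_p$.

\begin{prop}
  \label{prop:log}
  For each prime $p$, there is $B_p\in\End(M_p)$ with the following properties.
  \begin{enumerate}
  \item For all $m\ge1$, each $A^m$-invariant sublattice of $M_p$ is invariant under
    $p^{v_p(m)}B_p$.
  \item There are $\sigma\in\fO_p$ and $r$ elements of $M_p\otimes\fO_p$, the last of
    them killed by $(B_p-\sigma)^\ell$, which generate an $\fO_p[B_p]$-submodule of
    finite index. This index is $1$ for almost all $p$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Suppose that $X\in\End(M_p)$ is nilpotent modulo $p$. By the Cayley--Hamilton
  theorem, $X^n\in p\ZZ_p[X]$. Hence $p^{c}\log(1+X)$ converges in the algebra
  $\ZZ_p[X]$, where $c\ge0$ is the least integer with
  $c\ge v_p(j)-\lfloor j/n\rfloor$ for all $j\ge1$. Note that $c=0$ for $p\ge n$.

  Choose $w\ge1$ coprime to $p$ such that $A^w$ is unipotent on $M_p/pM_p$, and put
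  $B_p=p^c\log(A^w)$. Then $mB_p=p^c\log(A^{wm})\in\ZZ_p[A^m]$, which proves (i).

  The $K_p[A]$-module $M_p\otimes K_p$ is a quotient of $K_p^n$, and both $A_s$ and
  $\Nil$ are polynomials in $A$. Let $\bar e_i$ be the image of $e_i$. If
  $\bar e_i\ne0$, then $B_p$ acts on the span of the $\Nil^j\bar e_i$ as
  $\sigma_i+p^cw\Nil$, where $\sigma_i=p^c\log(\xi_i^w)$. As an eigenvalue of $B_p$,
  this number lies in $\fO_p$. If $\bar e_i=0$, put $\sigma_i=0$. Now take
  $\sigma=\sigma_r$ and multiply the $\bar e_i$ by a power of $p$ to move them into
  $M_p\otimes\fO_p$. For almost all $p$, no such factor is needed and $p^cw$ is a
  unit, so the $e_i$ generate $M_p\otimes\fO_p$.
\end{proof}

\section{Reduction to the case of a single endomorphism}
\label{s:scalar}

In this section, $L$ is a $\ZZ_p$-lattice of rank at most $n$ and $B\in\End(L)$ is
arbitrary.

\begin{thm}
  \label{thm:scalar}
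  Let $\gamma\ge0$ and $c\in\{0,1\}$ satisfy
  \begin{equation}
    \label{eq:gamma}
    j(n-j)\le\gamma(j+1)+c\qquad(1\le j\le n).
  \end{equation}
  Then for all $e\ge1$ and $k\ge0$,
  \[
    b_k(p^eB)\le2^n\sum_{i=0}^k(i+1)^n\,p^{\gamma(i+e)+ce}\,b_{k-i}(B).
  \]
\end{thm}

\subsection{Invariant hulls}

Fix $e\ge1$ and let $U\le L$ be a $p^eB$-invariant sublattice of finite index. The
\textbf{hull} of $U$ is the $\ZZ_p[B]$-module generated by
$\{v\in L:p^ev\in U\}$. It is a $B$-invariant sublattice which contains $U$. The
point of this definition is that, inside the hull, the linear equations
expressing the invariance of $U$ are independent.

\begin{lemma}
  \label{lem:hull}
  Let $W\le L$ be $B$-invariant of finite index and let $Q$ be a finite abelian
  $p$-group. The number of $p^eB$-invariant $U$ with hull $W$ and $W/U\cong Q$ is at
  most
  \[
    \frac{\abs{Q/p^eQ}^n\,\abs{\Hom(Q,p^eQ)}}{\abs{\Aut(Q)}}.
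  \]
\end{lemma}
\begin{proof}
  Each such $U$ is the kernel of exactly $\abs{\Aut(Q)}$ surjections
  $\phi\colon W\to Q$. Each $\phi$ determines $y\in\Hom(Q,p^eQ)$ by
  $y\phi=p^e\phi B$. It suffices to show that a given $y$ arises from at most
  $\abs{Q/p^eQ}^n$ of these maps $\phi$.

  Let $w_1,\dotsc,w_d$ be a basis of $W$, so that $d\le n$, and write
  $Bw_i=\sum_j\beta_{ij}w_j$. Define
  \[
    \Theta\colon Q^d\to(p^eQ)^d,\qquad
    (q_i)_i\mapsto\Bigl(yq_i-p^e\sum_j\beta_{ij}q_j\Bigr)_i.
  \]
  If $\phi$ gives rise to $y$, then $(\phi(w_i))_i\in\Ker(\Theta)$. We show that the
  existence of one such $\phi$ forces $\Theta$ to be onto. Then
  $\abs{\Ker(\Theta)}=\abs{Q/p^eQ}^d$, as required.

  Let $\chi_1,\dotsc,\chi_d\colon p^eQ\to\QQ_p/\ZZ_p$ be the components of a
  character which vanishes on the image of $\Theta$. By evaluating on tuples with
  one non-zero entry, we find that
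  \[
    \chi_j(yq)=\sum_i\beta_{ij}\chi_i(p^eq)\qquad(q\in Q,\ 1\le j\le d).
  \]
  Put $f_i(w)=\chi_i(p^e\phi(w))$ for $w\in W$. Then
  $f_j(Bw)=\chi_j(y\phi(w))=\sum_i\beta_{ij}f_i(w)$. Hence $\bigcap_i\Ker(f_i)$ is
  $B$-invariant. It contains every $v\in L$ with $p^ev\in\Ker(\phi)$, so it equals
  the hull $W$. As $\phi$ is onto, all $\chi_i$ vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:scalar}}

For a partition $\nu=(\nu_1\ge\nu_2\ge\dotsb)$ of $\abs\nu$ with $\nu_1\le n$, put
\[
  g(\nu)=n\nu_1-\sum_i\nu_i(\nu_i-\nu_{i+1})=\sum_i(\nu_i-\nu_{i+1})(n-\nu_i).
\]

\begin{lemma}
  \label{lem:partition}
  If \eqref{eq:gamma} holds, then $g(\nu)\le\gamma(\abs\nu+1)+c$.
\end{lemma}
\begin{proof}
  We may assume that $\nu$ has $h\ge1$ non-zero parts. Let $d_i=\nu_i-\nu_{i+1}$.
  The $i$th summand of $g(\nu)$ is $d_i(n-d_i)-d_i\nu_{i+1}$. For $i<h$, it is at
  most $\gamma(d_i+1)$, since either $d_i=0$ or $d_i\nu_{i+1}\ge1\ge c$. For $i=h$,
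  it is at most $\gamma(d_h+1)+c$. Finally,
  $\sum_{i\le h}(d_i+1)=\nu_1+h\le\abs\nu+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
  Let $Q$ have order $p^i$ and rank at most $n$, and write $\kappa_j=\kappa_j(Q)$.
  By \eqref{eq:hom}, the bound in Lemma~\ref{lem:hull} is at most $2^np^f$, where
  \[
    f=n(\kappa_1+\dotsb+\kappa_e)-\sum_j\kappa_j(\kappa_j-\kappa_{j+e})
     =\sum_{a=1}^e g(\kappa_a,\kappa_{a+e},\kappa_{a+2e},\dotsc).
  \]
  Lemma~\ref{lem:partition} gives $f\le\gamma(i+e)+ce$. Now sum over $i$, over the
  at most $(i+1)^n$ groups $Q$, and over the $b_{k-i}(B)$ possible hulls.
\end{proof}

\section{The case of a single endomorphism}
\label{s:single}

The eigenvalues of $B_p$ need not lie in $\QQ_p$, and we have no control over their
mutual distances. The following bound is insensitive to both of these issues.

Let $\fO$ be the valuation ring of an extension of $\QQ_p$ of degree $d$, with
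valuation $v$ normalised by $v(p)=1$. For a finite $\fO$-module $X$, let
$\norm X=\frac1d\log_p\abs X$. Thus $\norm{\fO/a\fO}=v(a)$, and
$\norm{Q\otimes\fO}=\log_p\abs Q$ for a finite abelian $p$-group $Q$.

\begin{thm}
  \label{thm:single}
  Let $L$ be a $\ZZ_p$-lattice of rank at most $n$, let $B\in\End(L)$, and let
  $\sigma\in\fO$. Suppose that $L'\le L\otimes\fO$ is an $\fO[B]$-submodule of finite
  index with $r$ generators, one of which is killed by $(B-\sigma)^\ell$. Put
  $\omega=\norm{(L\otimes\fO)/L'}$. Then
  \[
    b_k(B)\le2^n(dk+1)^{2n}p^{n\omega}\cdot p^{(r-1/\ell)k}.
  \]
  If $\fO$ is unramified and $k\ge1$, then the same bound also holds with $p^{rk-1}$
  as the last factor.
\end{thm}

\subsection{Cokernels of random endomorphisms}

Let $Q$ be an abelian group of order $p^k$ and rank at most $n$. For $y\in\End(Q)$,
let
\[
  J(y)=\norm{\Coker(y-\sigma)}=\norm{\Ker(y-\sigma)},
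\]
where $y-\sigma$ acts on $Q\otimes\fO$. We write $\EE$ for the mean over
$y\in\End(Q)$. As is customary for random matrices, we reveal $y$ one column at a
time.

\begin{lemma}
  \label{lem:random}
  $\EE\,p^{J(y)}\le(dk+1)^n$.
\end{lemma}
\begin{proof}
  Write $Q=\bigoplus_i\langle z_i\rangle$, where $z_i$ has order $p^{a_i}$ and
  $a_1\ge a_2\ge\dotsb$. The elements $yz_i$ are independent, and $yz_i$ is uniformly
  distributed on $\{q\in Q:p^{a_i}q=0\}$. Put
  \[
    u_i=(y-\sigma)z_i,\qquad X_i=\fO u_1+\dotsb+\fO u_i,\qquad
    t_i=a_i-\norm{X_i/X_{i-1}}.
  \]
  Then $J(y)=\sum_it_i$. The module $X_i/X_{i-1}$ is cyclic and killed by $p^{a_i}$.
  Hence $t_i\in[0,a_i]\cap v(\fO)$, a set of at most $dk+1$ values. It is thus
  enough to prove, for each $t$ in this set, that the probability of $t_i\ge t$
  given $yz_1,\dotsc,yz_{i-1}$ is at most $p^{-t}$.

  The elements $p^{a_j-a_i}z_j$ with $j\le i$ form a basis of a free
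  $\fO/p^{a_i}\fO$-module, whose socle has length $i$. The socle of $X_{i-1}$ has
  length at most $i-1$. Therefore one of these elements, say $z\in Q$, has
  annihilator exactly $p^{a_i}\fO$ modulo $X_{i-1}$.

  Choose $\eta\in\fO$ with $v(\eta)=a_i-t$. Then $t_i\ge t$ if and only if
  $\eta u_i\in X_{i-1}$. The conditional distribution of $u_i$ is invariant under
  translation by $\ZZ_pz$. If $c,c'\in\ZZ_p$ and both $\eta(u_i+cz)$ and
  $\eta(u_i+c'z)$ lie in $X_{i-1}$, then $v(c-c')\ge t$. Such $c$ therefore form a
  set of Haar measure at most $p^{-t}$, and the claim follows by averaging over $c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:single}}

For $Q$ and $y$ as above, let $H_y=\{\phi\in\Hom(L,Q):\phi B=y\phi\}$. An invariant
sublattice with quotient $Q$ is the kernel of $\abs{\Aut(Q)}$ surjections, each of
which belongs to some $H_y$. By \eqref{eq:hom},
\[
  b_k(B)\le2^n\sum_Q\EE\,\abs{H_y}.
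\]
By flatness, $H_y\otimes\fO$ consists of the equivariant $\fO$-linear maps
$L\otimes\fO\to Q\otimes\fO$. Consider their restrictions to $L'$. The kernel of
restriction embeds into $\Hom_\fO((L\otimes\fO)/L',Q\otimes\fO)$, and the value of
$\norm{\,\cdot\,}$ on this module is at most $n\omega$. The image embeds into
$(Q\otimes\fO)^{r-1}\times\Ker\bigl((y-\sigma)^\ell\bigr)$. Hence
\[
  \log_p\abs{H_y}\le n\omega+(r-1)k+\min\bigl(k,\ell J(y)\bigr).
\]
A minimum is bounded by any weighted mean, so $\min(k,\ell J)\le(1-1/\ell)k+J$. If
$\fO$ is unramified, then $J$ is an integer, and so $\min(k,\ell J)\le k-1+J$ for
$k\ge1$. Both assertions now follow from Lemma~\ref{lem:random}. \qed

\section{Split primes with a small common exponent}
\label{s:primes}

In this section, $K$ is any finite Galois extension of $\QQ$, and a finite set of
excluded primes is fixed. A pair $(m,P)$ of positive integers is
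\textbf{admissible} if $P$ is squarefree and each prime $p\mid P$ splits completely
in $K$, is not excluded, and satisfies $(p-1)\mid m$.

\subsection{Arbitrary fields}

The following is Prachar's pigeonhole argument \cite{Pra55}, applied to split
primes.

\begin{prop}
  \label{prop:prachar}
  There is a sequence of admissible pairs with $P\to\infty$ and $m=P^{o(1)}$.
\end{prop}
\begin{proof}
  We use the Siegel--Walfisz theorem for $K$ \cite{Mit56,Gol70}: uniformly for
  $d\le(\log y)^2$, the prime ideals of norm at most $y$ are asymptotically
  equidistributed among the narrow ray classes modulo $d$. The classes of norm
  $1$ modulo $d$ form a subgroup of index at most $d$. Only $O(\sqrt y)$ of the prime
  ideals have degree greater than $1$. For large $x$ and $d\le(\log x)^2$, it follows
  that there are $\gg x/\log x$ integers $k\in(\sqrt x,x]$ such that $dk+1$ is a
  completely split prime.

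  Let $d$ run over the products of two distinct primes not exceeding $\log x$.
  There are $\gg(\log x/\log\log x)^2$ of these. Some $k$ therefore works for
  $\gg\log x/(\log\log x)^2$ values of $d$. Let $P$ be the product of the resulting
  primes, each of which exceeds $\sqrt x$, and let
  $m=k\prod_{p\le\log x}p\le x^3$.
\end{proof}

\subsection{Abelian fields}

An integer is \textbf{$y$-smooth} if it has no prime factor greater than $y$.

\begin{prop}
  \label{prop:smooth}
  Fix an integer $q\ge1$ and $\theta>0$. For large $x$, there are
  $\gg x/(\log x)^{10}$ primes $p\in(x,2x]$ such that $p\equiv1\pmod q$ and $p-1$ is
  $x^\theta$-smooth.
\end{prop}

We first draw the consequence that we need. The construction is due to Erd\H{o}s
\cite{Erd56}.

\begin{cor}
  \label{cor:many}
  Let $K/\QQ$ be abelian and $0<\theta<1/2$. For large $X$, there is $m=X^{o(1)}$
  such that $(m,P)$ is admissible for at least $X^{1-2\theta-o(1)}$ integers
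  $P\in[X^{1-o(1)},X]$.
\end{cor}
\begin{proof}
  By the Kronecker--Weber theorem, there is $q$ such that all primes
  $p\equiv1\pmod q$ split completely in $K$. Put $x=(\log X)^{1/(2\theta)}$ and let
  $\cP$ be the set of primes in Proposition~\ref{prop:smooth}. The least common
  multiple $m$ of the numbers $p-1$ with $p\in\cP$ satisfies
  $m\le(2x)^{x^\theta}=X^{o(1)}$. Let $h=\lfloor\log X/\log(2x)\rfloor\le x^{2\theta}$.
  A product of $h$ distinct elements of $\cP$ lies between $x^h=X^{1-o(1)}$ and $X$.
  There are at least $(\abs\cP/h)^h\ge X^{1-2\theta-o(1)}$ such products.
\end{proof}

The proof of Proposition~\ref{prop:smooth} rests on two quoted estimates. All
notation introduced in the remainder of this section is local to it. Let
\[
  \cL=\log x,\qquad z=\exp(\cL^{0.24}),\qquad V=\prod_{p\le z}(1-p^{-1}).
\]
An integer is \textbf{rough} if it has no prime factor $p\le z$. Let $\rho$ be the
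indicator function of the rough integers. For fixed $0.1<a_1<\dotsb<a_R<0.2$, let
$\cP_i$ be the set of primes in $[\exp(\cL^{a_i}),\exp(2\cL^{a_i})]$. Then
$V_i:=\sum_{p\in\cP_i}1/p=\log2+o(1)$. Let $\omega_i(u)$ be the number of
$p\in\cP_i$ dividing $u$, let $\omega=\sum_i\omega_i$, and put
\[
  \cW(u)=2^{R-\omega(u)}\prod_{i=1}^R\frac{\omega_i(u)}{V_i}.
\]
This function is bounded in terms of $R$.

\begin{thm}[{\cite[\S3, one-sided marked Type II estimate]{OAI26b}}]
  \label{thm:typeII}
  Fix $\delta,C,D>0$ and let $R$ be sufficiently large in terms of them. Let $F$ be
  a function with $\abs F\le1$ and $F(pu)=F(u)$ for all $u$ and all
  $p\in\bigcup_i\cP_i$. Let $H,H'\ge x^\delta$ with $HH'\asymp x$, let
  $J\subset[H,2H]$ be an interval, and let $\beta$ be supported on the rough
  integers in $[H',2H']$, with $\abs\beta\le\cL^C$. Then
  \[
    \sum_{m\in J}\sum_{k}
    \Bigl(\one_{m\text{ prime}}-\frac{\rho(m)}{V\log m}\Bigr)\beta(k)\,
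    F(mk-1)\,\cW(mk-1)\ll x\cL^{-D}.
  \]
\end{thm}

This is the case of the cited theorem with damping parameter $1/2$ and no twist by
$m^{iv}$. The second estimate is a special case of a result of Fouvry and
Radziwi\l\l, in a line of work which begins with \cite{Fou84,BFI86}.

\begin{thm}[{Cf.\ \cite[Cor.~1.1]{FR22}}]
  \label{thm:typeI}
  Fix $0<\eta\le10^{-3}$ and $D>0$. Let $g$ be the Dirichlet convolution of a
  bounded real sequence with the indicator function of the primes in
  $(x^\eta/2,x^\eta]$. Then for every interval $J\subset[x/2,2x]$,
  \[
    \sum_{f\le x^{1/2+\eta/3}}\,\Biggl\lvert
    \sum_{\substack{u\in J\\ u\equiv-1\,(\mathrm{mod}\,f)}}g(u)
    -\frac1{\varphi(f)}\sum_{\substack{u\in J\\ \gcd(u,f)=1}}g(u)
    \Biggr\rvert\ll x\cL^{-D}.
  \]
\end{thm}

In \cite{FR22}, the variables run over dyadic intervals. The form above follows by
splitting the bounded sequence dyadically and writing $J$ as a difference of two
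half-lines, each of which is a union of dyadic intervals.

\subsection{Proof of Proposition~\ref{prop:smooth}}

We may assume that $q$ is even. Let $\eta=\min(\theta,10^{-3})$. Fix $R$ and the
$a_i$ so that Theorem~\ref{thm:typeII} holds with $(\delta,C,D)=(\eta/5,20,60)$.
Implied constants may depend on all of these choices. We write $O(\cL^{-\infty})$
for a quantity which is $O(\cL^{-D'})$ for each fixed $D'$.

\paragraph{Step 1: the weight.}
Let $F$ be the indicator function of the integers $qp_0v$, where
$p_0\in(x^\eta/2,x^\eta]$ is prime and $v$ is $(x^\eta/2)$-smooth. For large $x$,
Theorem~\ref{thm:typeII} applies to $F$. As $\cW(p_0u)=\cW(u)$,
Theorem~\ref{thm:typeI} applies to the bounded function $g=F\cW$.

Count the products $qp_0p_1\dotsm p_Rv\in[x,2x-1]$ with $p_i\in\cP_i$ for $i\ge1$.
By Dickman's theorem, each choice of $p_0,\dotsc,p_R$ leaves
$\gg x/(p_0\dotsm p_R)$ choices of $v$. Hence
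\[
  \sum_{x\le u\le2x-1}F(u)\prod_i\omega_i(u)\gg x/\cL.
\]
We have $\prod_i\omega_i\le2^\omega$ and $\sum_{u\le2x}4^{\omega(u)}\ll x$. The
Cauchy--Schwarz inequality thus gives $\sum_{x\le u\le2x-1}g(u)\gg x\cL^{-2}$.
Consequently, there is an interval $I=(y,y+h]\subset(x,2x]$ with
\begin{equation}
  \label{eq:mass}
  h\asymp x\cL^{-7},\qquad\sum_{N\in I}g(N-1)\gg h\cL^{-2}.
\end{equation}

\paragraph{Step 2: sums over multiples.}
We use Brun's pure sieve. Let $j=2\lfloor\sqrt\cL\rfloor$. Put $\lambda_e=\mu(e)$ if
$e$ is a product of at most $j$ distinct primes $p\le z$, and $\lambda_e=0$
otherwise. These weights are supported on $e\le z^j=x^{o(1)}$. By the Bonferroni
inequalities, $\sum_{e\mid N}\lambda_e-\rho(N)$ is non-negative and at most the
number of divisors of $N$ which are products of $j+1$ distinct primes $p\le z$. The
reciprocals of all such products have sum $O(\cL^{-\infty})$. In particular,
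\begin{equation}
  \label{eq:rough}
  \sum_{m\in J}\rho(m)=V\abs J+O(H\cL^{-\infty})
\end{equation}
for intervals $J\subset[H,2H]$ with $H\ge x^{\eta/5}$.

Put $Y=x^{\eta/4}$ and let $d\le\sqrt{2xY}$ be rough. Let $\Delta(f)$ be the
difference inside the absolute value in Theorem~\ref{thm:typeI}, for $J=I-1$. Since
$\sum_{p\mid d}1/p\ll\cL/z$, we may replace $\varphi(d)$ by $d$ and drop the
condition $\gcd(u,d)=1$ in the main terms. This gives
\begin{equation}
  \label{eq:multiples}
  \sum_{N\in I,\ d\mid N}g(N-1)\rho(N)
  =\frac Sd+\sum_e\lambda_e\Delta(de)+O\Bigl(\frac xd\cL^{-\infty}\Bigr),
\end{equation}
where
\[
  S=\sum_{N\in I}g(N-1)\sum_{\gcd(e,N-1)=1}\frac{\lambda_e}{\varphi(e)}.
\]
The function $g$ is supported on even integers. By the Bonferroni inequalities
again, the inner sum is then at least $\prod_{2<p\le z}(1-\frac1{p-1})\gg V$. Let
$\kappa=S/(Vh)$. By \eqref{eq:mass} and the case $d=1$ of \eqref{eq:multiples}, we
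have $\cL^{-2}\ll\kappa\ll\cL$. Define
\[
  w(N)=\bigl(g(N-1)-\kappa\bigr)\rho(N)\ll\cL.
\]
The products $de$ in \eqref{eq:multiples} are distinct and at most $x^{1/2+\eta/3}$.
Theorem~\ref{thm:typeI} and \eqref{eq:rough} therefore yield
\begin{equation}
  \label{eq:level}
  \sum_{d\le\sqrt{2xY}}\tau(d)\,\Bigl\lvert\sum_{N\in I,\ d\mid N}w(N)\Bigr\rvert
  =O(x\cL^{-\infty}).
\end{equation}
Here, the factor $\tau(d)$ is inserted by means of the Cauchy--Schwarz inequality
and the trivial bound $O(x\cL/d)$ for the inner sum. That sum vanishes unless $d$ is
rough.

\paragraph{Step 3: a variant of Vaughan's identity.}
Let $\Lambda$ be the von Mangoldt function. We will show that
\begin{equation}
  \label{eq:goal}
  \sum_{N\in I}\Lambda(N)w(N)\ll h\cL^{-4}.
\end{equation}
Subscripts such as ``${\le}Y$'' denote truncation. Put $E=\Lambda-1/V$ and
$\beta=\mu_{>Y}*1$. Then $\beta$ is supported on integers greater than $Y$, and
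$\abs\beta\le\tau$. The function $\beta+\mu_{\le Y}*1$ is the identity for
convolution, and $E*1=\log-\tau/V$. Hence, on $I$,
\begin{equation}
  \label{eq:vaughan}
  \Lambda=E_{>Y}*\beta+\frac1V+\mu_{\le Y}*\Bigl(\log-\frac\tau V-E_{\le Y}*1\Bigr).
\end{equation}
In the last term, for $N\in I$ and $d\mid N$ with $d\le Y$, replace $\log(N/d)$ by
$\log(y/d)$ and $\tau(N/d)$ by $2\#\{m:dm\mid N,\ dm^2\le y\}$. This alters the sum
in \eqref{eq:goal} by
\[
  \ll\cL\sum_{d\le Y}\Bigl(\frac hx\cdot\frac hd
  +\frac1V\sum_{m:\,dm^2\in I}\frac h{dm}\Bigr)
  \ll\frac{h^2\cL^3}x\ll h\cL^{-4}.
\]
The last two terms of \eqref{eq:vaughan} now take the form $\sum_{d\mid N}\gamma_d$.
The coefficients $\gamma_d\ll\cL\tau(d)$ do not depend on $N$ and vanish for
$d>\sqrt{2xY}$. By \eqref{eq:level}, these terms contribute $O(x\cL^{-\infty})$.

\paragraph{Step 4: the bilinear term.}
It remains to bound
\[
  \sum_{m,k>Y,\ mk\in I}E(m)\beta(k)w(mk)
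\]
by $O(x\cL^{-11})$. Only rough $m$ and $k$ contribute. Removing the proper prime
powers from $\Lambda(m)$ costs $O(x\cL^{-\infty})$. Discarding all $k$ with
$\tau(k)>\cL^{20}$ costs
$\ll x\cL^{-18}\sum_{k\le2x}\tau(k)^2/k\ll x\cL^{-14}$.

Cut the range of $k$ into $O(\cL^{41})$ intervals $(H',H'(1+\cL^{-40})]$. On each of
them, replace the condition $mk\in I$ by $mH'\in I$. This only affects products
$mk$ within $O(x\cL^{-40})$ of an endpoint of $I$. There are $O(x\cL^{-39})$ such
pairs $(m,k)$, and each contributes $O(\cL^{22})$.

In each non-empty piece, $m$ now ranges over an interval in $[H,2H]$, where
$H=y/H'\ge Y/2$. The summand is
\[
  \log m\cdot\Bigl(\one_{m\text{ prime}}-\frac{\rho(m)}{V\log m}\Bigr)
  \beta(k)\rho(k)\bigl(g(mk-1)-\kappa\bigr).
\]
The part involving $g$ is $O(x\cL^{-59})$, by Theorem~\ref{thm:typeII} and partial
summation. The part involving $\kappa$ is $O(x\cL^{-\infty})$, by the prime number
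theorem and \eqref{eq:rough}. Summing over the pieces proves \eqref{eq:goal}.

By \eqref{eq:goal} and the prime number theorem,
\[
  \sum_{p\in I}g(p-1)\log p=(1+o(1))\kappa h+O(h\cL^{-4})\gg x\cL^{-9}.
\]
As $g$ is bounded and supported on $x^\theta$-smooth multiples of $q$, the
proposition follows. \qed

\section{Proofs of Theorems~\ref{Thm:deg}--\ref{Thm:alpha}}
\label{s:proofs}

We return to the notation of \S\ref{s:lattices}. Proposition~\ref{prop:log}(ii) and
Theorem~\ref{thm:single} provide a constant $C$, depending only on $G$, such that
\begin{align}
  \label{eq:local1}
  b_k(B_p)&\le C(k+1)^{2n}p^{(r-1/\ell)k}&&\text{for all $p$ and all $k\ge0$},\\
  \label{eq:local2}
  b_k(B_p)&\le C(k+1)^{2n}p^{rk-1}&&\text{for almost all $p$ and all $k\ge1$}.
\end{align}
Both lower bounds come from the next lemma. In the definition of admissibility, we
exclude the primes $p\le n$ and those for which \eqref{eq:basis} is not a basis of
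$M_p\otimes\fO_p$.

\begin{lemma}
  \label{lem:lower}
  If $(m,P)$ is admissible, then
  \[
    a_{mP^i}(G)\ge P^{(r+1)i-1}\quad(1\le i\le\ell),\qquad
    a_{mP^{j+1}}(G)\ge P^{j(n+1-j)}\quad(1\le j\le n).
  \]
\end{lemma}
\begin{proof}
  Let $p\mid P$, so that $\fO_p=\ZZ_p$. With $X$ acting as $A^{p-1}$, we have
  \[
    M_p\cong\bigoplus_{u=1}^r\ZZ_p[X]/(X-\xi_u^{p-1})^{\lambda_u},\qquad
    \xi_u^{p-1}\equiv1\pmod p,
  \]
  where $e_u$ generates the $u$th summand.

  Let $i\le\ell$ and let $X$ act on $\ZZ/p^i\ZZ$ as one of the $p^{i-1}$ residues
  $y\equiv1\pmod p$. Then every $(X-\xi_u^{p-1})^{\lambda_u}$ acts as zero. We thus
  obtain a module epimorphism $\phi\colon M_p\to\ZZ/p^i\ZZ$ by putting $\phi(e_1)=1$
  and choosing $\phi(e_2),\dotsc,\phi(e_r)$ freely. Its kernel determines $\phi$, and
  hence also $y=\phi(Xe_1)$. It follows that $b_i(A^m|_{M_p})\ge p^{ri-1}$.

  Next, $A^{p-1}$ is unipotent modulo $p$ and $p>n$. Hence $A^{mP}$ acts trivially on
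  $M_p/pM_p$, and $b_j(A^{mP}|_{M_p})\ge p^{j(n-j)}$. Now apply \eqref{eq:count} and
  \eqref{eq:euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:deg}]
  Let $\delta$ be the right-hand side of \eqref{eq:deg}.
  Proposition~\ref{prop:prachar} and Lemma~\ref{lem:lower}, with $i=\ell$, show that
  $\deg(G)\ge\delta$.

  Condition \eqref{eq:gamma} holds for $\gamma=\delta-1\ge r-1/\ell\ge0$ and $c=1$.
  By Theorem~\ref{thm:scalar} and \eqref{eq:local1}, there is $C'$ such that
  \[
    b_k(p^eB_p)\le(k+1)^{C'}p^{(\delta-1)k+\delta e}
  \]
  for all $p$, all $e\ge0$, and all $k\ge1$. Proposition~\ref{prop:log}(i) and
  \eqref{eq:euler} give $c_M(m,D)\le\tau(D)^{C'}D^{\delta-1}m^\delta$. By
  \eqref{eq:count}, we obtain $a_N(G)\le\tau(N)^{C'+1}N^\delta=N^{\delta+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:alpha}]
  (i) Condition \eqref{eq:gamma} holds for $\gamma=\alpha_0-1\ge r$ and $c=0$. Let
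  $s=\gamma+\varepsilon$ with $\varepsilon>0$, and put $Z_p=\sum_kb_k(B_p)p^{-ks}$.
  By \eqref{eq:count}, \eqref{eq:euler}, Proposition~\ref{prop:log}(i), and
  Theorem~\ref{thm:scalar},
  \begin{align*}
    \zeta_G(s+1)&\le\prod_p\sum_{e,k\ge0}b_k(p^eB_p)\,p^{-e(s+1)-ks}\\
    &\le\prod_pZ_p\cdot
    \Bigl(1+2^n\sum_{e\ge1}\sum_{i\ge0}(i+1)^np^{-\varepsilon(i+e)-e}\Bigr).
  \end{align*}
  The factor in brackets is $1+O(p^{-1-\varepsilon})$. Each $Z_p$ is finite by
  \eqref{eq:local1}, and $Z_p=1+O(p^{-1-\varepsilon})$ by \eqref{eq:local2}. Hence
  $\zeta_G(\alpha_0+\varepsilon)<\infty$.

  (ii) Let $(a,b)$ be either $(1,r)$ or one of the pairs $(j+1,j(n+1-j))$, chosen so
  that $\alpha_0=(b+1)/a$. Lemma~\ref{lem:lower} gives $a_{mP^a}(G)\ge P^b$ for
  admissible $(m,P)$. Fix $0<\theta<1/2$ and apply Corollary~\ref{cor:many} with
  $X=x^{(1-\theta)/a}$. For large $x$, the indices $mP^a$ are distinct and at most
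  $x$. Therefore $s_x(G)\ge X^{b+1-2\theta-o(1)}$. Letting $\theta\to0$, we obtain
  $\liminf\log s_x(G)/\log x\ge\alpha_0$. Together with (i), this proves the claim.
\end{proof}

\begin{rem}
  \label{rem:nonabelian}
  The hypothesis on $K$ enters only through Corollary~\ref{cor:many}. The conclusion
  of Theorem~\ref{Thm:alpha}(ii) thus holds for any $K$ with the following property:
  for each $\theta>0$, there are $x^{1-o(1)}$ completely split primes $p\in(x,2x]$
  such that $p-1$ is $x^\theta$-smooth.
\end{rem}

\section{Applications}
\label{s:app}

\subsection{Torus bundles}

For $A\in\GL_n(\ZZ)$, the group $G=\ZZ^n\rtimes_A\ZZ$ is the fundamental group of
the mapping torus of $A$, and $a_N(G)$ counts its pointed connected covers of
degree $N$.

Let $n=2$ and let $A$ be hyperbolic. Then $(r,\ell)=(2,1)$, so $\deg(G)=2$ and
$\alpha(G)=3$. Every power $A^m$ has irreducible characteristic polynomial. By
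\cite[Thm~A]{Ros17}, the part of $\zeta_G(s)$ belonging to a fixed $m$ in
\eqref{eq:count} therefore has abscissa of convergence $2$. Thus the exponent $3$
only appears when the degree of the induced cover of the base circle is unbounded.

If $A$ has a single Jordan block, then we obtain the following values.
\[
  \begin{array}{c|cccccccc}
    n&1&2&3&4&5&6&7&8\\\hline
    \deg(G)&1&3/2&5/3&2&8/3&10/3&4&14/3\\
    \alpha(G)&2&2&2&5/2&3&11/3&13/3&5
  \end{array}
\]
For $n\le4$, the abscissae agree with the known zeta functions of the corresponding
nilpotent Lie rings; see \cite[Ch.~2]{dSW08}.

\subsection{Polycyclic groups of slow subgroup growth}

\begin{prop}
  \label{prop:affine}
  Let $k$ be a field of characteristic $0$ and let $n,d\ge1$. Let $M\cong\ZZ^n$ be an
  additive subgroup of $k$ and let $\Gamma\cong\ZZ^d$ be a subgroup of $k^\times$
  which preserves $M$. Then $\deg(M\rtimes\Gamma)\ge n+d-1$.
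\end{prop}
\begin{proof}
  The elements of $\Gamma$ are algebraic units. Let $K$ be the Galois closure of the
  field which they generate. For almost all primes $p$ that split completely in $K$,
  the minimal polynomial of each of $d$ fixed generators of $\Gamma$ splits modulo
  $p$ with distinct non-zero roots. For these $p$, the subgroup $\Gamma^{p-1}$ of
  $(p-1)$th powers acts trivially on $M/pM$. Exclude the finitely many exceptions.

  If $(m,P)$ is admissible, then $M\rtimes\Gamma^m$ has index $m^d$ and maps onto
  $(\ZZ/P\ZZ)^{n+d}$. Hence $a_{m^dP}(M\rtimes\Gamma)\ge P^{n+d-1}$. Now apply
  Proposition~\ref{prop:prachar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:gap}]
  Let $G$ be virtually polycyclic but not virtually nilpotent. Passing to a quotient
  or to a subgroup of finite index does not increase $\alpha(G)$. We use a theorem of
  Groves \cite{Gro78}, see also \cite{Bre07}: a finitely generated soluble group
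  which is not virtually nilpotent has a subgroup of finite index with a
  homomorphism to the affine group $k\rtimes k^\times$ of some field $k$ whose image
  is not virtually nilpotent.

  We may thus assume that $G\le k\rtimes k^\times$ and that the image of $G$ in
  $k^\times$ is free abelian of rank $d$. Let $M$ be the group of translations in
  $G$. As $G$ is not abelian, $d\ge1$ and $M\ne0$. Non-zero elements of $M$ have
  infinite orbits, and $M$ is finitely generated. Hence $k$ has characteristic $0$
  and $M\cong\ZZ^n$ with $n\ge2$.

  Choose $g\in G$ with linear part $\xi\ne1$ and let $\Gamma$ be its centraliser in
  $G$. Then $\Gamma\cap M$ is trivial. The conjugates of $g$ lie in $gM$, which
  consists of $\abs{M:(\xi-1)M}<\infty$ orbits under conjugation by $M$. Therefore
  $M\rtimes\Gamma$ has finite index in $G$, and $\Gamma\cong\ZZ^d$.

  If $n+d\ge4$, then $\alpha(G)\ge\deg(M\rtimes\Gamma)\ge3$ by
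  Proposition~\ref{prop:affine}. Otherwise, $(n,d)=(2,1)$. A generator of $\Gamma$
  acts semisimply on $M\otimes\QQ$, so $r=2$ and Theorem~\ref{Thm:alpha}(ii) gives
  $\alpha(G)\ge\alpha(M\rtimes\Gamma)=3$. The groups $\ZZ^2\rtimes_A\ZZ$ with
  hyperbolic $A$ show that this bound is attained.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BFI86} E.~Bombieri, J.~B.~Friedlander, and H.~Iwaniec, Primes in arithmetic
  progressions to large moduli, \textit{Acta Math.} 156 (1986), 203--251.

\bibitem{Bre07} E.~Breuillard, On uniform exponential growth for solvable groups,
  \textit{Pure Appl. Math. Q.} 3 (2007), 949--967.

\bibitem{dSG00} M.~du~Sautoy and F.~Grunewald, Analytic properties of zeta functions
  and subgroup growth, \textit{Ann. of Math.} (2) 152 (2000), 793--833.

\bibitem{dSW08} M.~du~Sautoy and L.~Woodward, \textit{Zeta functions of groups and
  rings}, Lecture Notes in Math. 1925, Springer, 2008.

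\bibitem{Erd56} P.~Erd\H{o}s, On pseudoprimes and Carmichael numbers,
  \textit{Publ. Math. Debrecen} 4 (1956), 201--206.

\bibitem{Fou84} \'E.~Fouvry, Autour du th\'eor\`eme de Bombieri--Vinogradov,
  \textit{Acta Math.} 152 (1984), 219--244.

\bibitem{FR22} \'E.~Fouvry and M.~Radziwi\l\l, Level of distribution of unbalanced
  convolutions, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 55 (2022), 537--568.

\bibitem{Gel05} E.~Gelman, Subgroup growth of Baumslag--Solitar groups,
  \textit{J. Group Theory} 8 (2005), 801--806.

\bibitem{Gol70} L.~J.~Goldstein, A generalization of the Siegel--Walfisz theorem,
  \textit{Trans. Amer. Math. Soc.} 149 (1970), 417--429.

\bibitem{Gro78} J.~R.~J.~Groves, Soluble groups with every proper quotient
  polycyclic, \textit{Illinois J. Math.} 22 (1978), 90--95.

\bibitem{GSS88} F.~J.~Grunewald, D.~Segal, and G.~C.~Smith, Subgroups of finite index
  in nilpotent groups, \textit{Invent. Math.} 93 (1988), 185--223.

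\bibitem{LMS93} A.~Lubotzky, A.~Mann, and D.~Segal, Finitely generated groups of
  polynomial subgroup growth, \textit{Israel J. Math.} 82 (1993), 363--371.

\bibitem{LS03} A.~Lubotzky and D.~Segal, \textit{Subgroup growth}, Progr. Math. 212,
  Birkh\"auser, 2003.

\bibitem{Mac95} I.~G.~Macdonald, \textit{Symmetric functions and Hall polynomials},
  2nd ed., Oxford Univ. Press, 1995.

\bibitem{Mit56} T.~Mitsui, Generalized prime number theorem, \textit{Jpn. J. Math.}
  26 (1956), 1--42.

\bibitem{OAI26a} OpenAI, Weighted dilation graphs, smooth shifted primes and totient
  fibers, preprint, 24 September 2026, \url{https://github.com/openai/math}.

\bibitem{OAI26b} OpenAI, The Poisson--Dirichlet law for prime predecessors, preprint,
  24 September 2026, \url{https://github.com/openai/math}.

\bibitem{Pra55} K.~Prachar, \"Uber die Anzahl der Teiler einer nat\"urlichen Zahl,
  welche die Form $p-1$ haben, \textit{Monatsh. Math.} 59 (1955), 91--97.

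\bibitem{Ros17} T.~Rossmann, Enumerating submodules invariant under an endomorphism,
  \textit{Math. Ann.} 368 (2017), 391--417.

\bibitem{Sha99} A.~Shalev, On the degree of groups of polynomial subgroup growth,
  \textit{Trans. Amer. Math. Soc.} 351 (1999), 3793--3822.

\bibitem{Sul16} D.~Sulca, Zeta functions of virtually nilpotent groups,
  \textit{Israel J. Math.} 213 (2016), 371--398.

\bibitem{Vol06} C.~Voll, Counting subgroups in a family of nilpotent semi-direct
  products, \textit{Bull. London Math. Soc.} 38 (2006), 743--752.

\end{thebibliography}

\end{document}
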